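\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Wiener Index Formulas for Minuscule Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Wiener index} of a finite lattice is the total distance, in its Hasse diagram, over all ordered pairs of elements. Defant, F\'eray, Nadeau, and Williams computed it for every minuscule lattice. We give a short proof of their formulas. For rectangles, we show directly that the generating function is twice a perfect square, and we evaluate its square root by a parity argument. The proof also yields a bijection that they asked for.
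\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Wiener indices of minuscule lattices}

For elements $p,q$ of a finite lattice $L$, let $d(p,q)$ be their distance in the Hasse diagram. The \emph{Wiener index} of $L$ is
\[d(L):=\sum_{(p,q)\in L\times L}d(p,q).\]
The lattices considered here have the form $J(P)$, the set of order ideals of a poset $P$ under inclusion. Such a lattice is \emph{minuscule} when $P$ is a rectangle, a shifted staircase, a double tailed diamond, or one of two exceptional posets~\cite{Proctor}.

Defant, F\'eray, Nadeau, and Williams~\cite{DFNW} found the Wiener indices of all minuscule lattices. Their main result concerns rectangles. Bourn and Erickson~\cite{BE} used it to evaluate the expected earth mover's distance between two random compositions, and Ding and Zeng~\cite{DZ} proved that the associated polynomials are real-rooted. Both papers take the formula as input, and we know of no earlier proof besides the original one.

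That proof solves four successive functional equations for Motzkin paths. The first three have non-rational solutions, whose radicals cancel in the fourth. The coefficients are then extracted from a partial fraction decomposition found by computer. Shifted staircases require four more functional equations and a recurrence that is also found by computer.

In this paper, we reprove all of these formulas with no functional equation to solve and no computer algebra. We use no result of~\cite{DFNW}. We do not revisit the limit laws and second moments obtained there.

\subsection{Rectangles}

Let $P_{m,k}=J([m]\times[k])$, and put
\[W:=\sum_{m,k\geq0}d(P_{m,k})x^my^k,\qquad \Delta:=(1-x-y)^2-4xy.\]

\begin{theorem}[{\cite[Theorem~1.2]{DFNW}}]\label{thm:rect}
We have $W=2xy/\Delta^2$.
\end{theorem}

The proof, given in Section~\ref{sec:rect}, consists of the three equalities
\[W=2\sum_{h\geq1}hG_h^2=2\,(G_1+G_3+G_5+\cdots)^2=\frac{2xy}{\Delta^2},\]
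where $G_h$ counts pairs of lattice paths in which the second ends $h$ cells above the first. The first equality cuts a pair of paths at a column. The second holds for any geometric progression. The third counts pairs of paths subject only to a parity condition, which explains why $W$ is rational. None of the series $G_h$ has to be computed.

The tools are classical. Computing a total area by cutting paths at a marked place is familiar from work on non-intersecting paths and on paths that stay above an axis; the closest precedents we know are those of Woan, Shapiro, and Rogers~\cite{WSR}, Sulanke~\cite{Sulanke}, and Pergola, Pinzani, Rinaldi, and Sulanke~\cite{PPRS}. The geometric progression comes from the first-passage decomposition of random walks~\cite[Chapters~XI and~XIV]{Feller}. Our contribution is to combine them so that $W/2$ appears as the square of a series that can be read off.

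\begin{corollary}[{\cite[Corollaries~1.3 and~1.4]{DFNW}}]\label{cor:rect}
For all $m,k\geq0$,
\[d(P_{m,k})=\frac{mk}{4m+4k+2}\binom{2m+2k+2}{2k+1}.\]
If $k\to\infty$ and $m/k\to\alpha>0$, then $d(P_{m,k})/|P_{m,k}|^2\sim\frac14\sqrt{\pi\alpha(1+\alpha)}\,k^{3/2}$.
\end{corollary}

In Section~\ref{sec:bij}, which is not needed for any of the formulas, we turn the argument into a bijection and answer a question from~\cite[Section~9]{DFNW}.

\subsection{Shifted staircases}

Let $Q_n=J(\{(i,j):1\leq i\leq j\leq n\})$, where pairs are compared componentwise. We prove the following two statements in Section~\ref{sec:stair}.

\begin{theorem}[{\cite[Theorem~1.7]{DFNW}}]\label{thm:stair}
We have
\[\sum_{n\geq0}d(Q_n)z^n=\frac{2z}{(1-4z)^{5/2}}.\]
\end{theorem}

With $s=\sqrt{1-4z}$, the expression in~\cite{DFNW} reads $8z(1+s-z(3+s))/(s^5(1+s)^3)$. It equals ours because $4(1+s-z(3+s))=(1+s)^3$.

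\begin{corollary}[{\cite[Corollary~1.8]{DFNW}}]\label{cor:stair}
For $n\geq1$,
\[d(Q_n)=\frac{2n(2n+1)}{3}\binom{2n-1}{n},\]
and so $d(Q_n)\sim\frac{2}{3\sqrt\pi}4^nn^{3/2}$ as $n\to\infty$.
\end{corollary}

\subsection{The remaining minuscule lattices}

The other cases are direct counts, which we record in Section~\ref{sec:rest} for completeness. Let $R_n=J(P)$, where $P$ consists of two incomparable elements with an $n$-element chain below them and another above them. This is a minuscule lattice of type $D_{n+2}$.

\begin{theorem}[{\cite[Theorem~1.10]{DFNW}}]\label{thm:rest}
The Wiener index equals $\frac23(n+3)(4n^2+9n+8)$ for $R_n$, equals $3584$ in type $E_6$, and equals $24048$ in type $E_7$.
\end{theorem}

\section{Pairs of lattice paths}\label{sec:paths}

In any lattice $J(P)$ we have $d(p,q)=|p\setminus q|+|q\setminus p|$. Indeed, each edge adds or removes one element, and the route from $p$ down to $p\cap q$ and up to $q$ has this length.

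A \emph{path} starts at the origin and takes steps $U=(1,1)$ and $D=(1,-1)$. Draw the elements of a rectangle or shifted staircase as square cells tilted by $45^\circ$, and identify an order ideal with the path that separates it from its complement. Then $P_{m,k}$ is the set of paths with $m$ steps $U$ and $k$ steps $D$, while $Q_n$ is the set of all paths with $n$ steps. Let $p_i$ be the ordinate of $p$ after $i$ steps, and set $r_i=(q_i-p_i)/2$. Exactly $|r_i|$ cells centered at abscissa $i$ lie between $p$ and $q$. Hence, in both families, paths with $n$ steps satisfy
\begin{equation}\label{eq:dist}
d(p,q)=|r_0|+|r_1|+\cdots+|r_n|.
\end{equation}

As in~\cite{DFNW}, we read the two paths simultaneously.

\begin{definition}
A \emph{walk} of length $n$ is an ordered pair $(p,q)$ of paths with $n$ steps, viewed as a word in the four letters $(U,U)$, $(D,D)$, $(D,U)$, $(U,D)$. Its \emph{height} is $r_n$, the number of $U$'s in $q$ minus the number of $U$'s in $p$. Its \emph{weight} is the product of a factor $a$ for each $U$ and a factor $b$ for each $D$, over both paths. For $h\in\mathbb Z$, let $G_h\in\mathbb Z[[a,b]]$ be the total weight of the walks of height $h$.
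\end{definition}

The four letters have heights $0,0,1,-1$. When walks are concatenated, heights add and weights multiply. Exchanging $p$ and $q$ shows that $G_{-h}=G_h$. From now on, $x=a^2$ and $y=b^2$.

\section{Proof of Theorem~\ref{thm:rect}}\label{sec:rect}

\subsection{Cutting at a column}
The walks of height $0$ and weight $x^my^k$ are exactly the pairs in $P_{m,k}\times P_{m,k}$. By~\eqref{eq:dist}, such a walk contributes $|h|$ to the Wiener index for each way of cutting it into a walk of some height $h$ followed by a walk of height $-h$. Therefore
\begin{equation}\label{eq:cut}
W=\sum_{h\in\mathbb Z}|h|\,G_hG_{-h}=2\sum_{h\geq1}hG_h^2.
\end{equation}

\subsection{A perfect square}
A \emph{first passage} is a walk of height $1$ with no shorter prefix of height $1$. Let $F$ be the total weight of the first passages; it has no constant term. For $h\geq0$, a walk of height $h+1$ factors uniquely as a first passage followed by a walk of height $h$. Thus $G_{h+1}=FG_h$, and
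\begin{equation}\label{eq:square}
\sum_{h\geq1}hG_h^2=G_1^2\sum_{h\geq1}hF^{2h-2}=\left(\frac{G_1}{1-F^2}\right)^2=S^2,\qquad\text{where } S:=G_1+G_3+G_5+\cdots.
\end{equation}

\subsection{Parity}
The series $2S$ counts all walks of odd height. These are the walks with an odd total number of $U$'s, that is, with an odd power of $a$ in their weight. The total weight of all walks is $\sum_{n\geq0}(a+b)^{2n}$, and taking its odd part in $a$ gives
\begin{equation}\label{eq:odd}
2S=\frac12\left(\frac1{1-(a+b)^2}-\frac1{1-(a-b)^2}\right)=\frac{2ab}{\Delta}.
\end{equation}
Combining the three equations, we obtain $W=2S^2=2xy/\Delta^2$. \qed

\section{Proof of Corollary~\ref{cor:rect}}

The coefficient of $a^{2m+1}b^{2k+1}$ in $\sum_n(a+b)^{2n}$ is $c_{m,k}:=\binom{2m+2k+2}{2k+1}$. So~\eqref{eq:odd} says that
\[\frac2\Delta=\sum_{m,k\geq0}c_{m,k}x^my^k.\]
Since $(\partial_x+\partial_y)\Delta=-4$, Theorem~\ref{thm:rect} can be written as $W=\frac{xy}4(\partial_x+\partial_y)\frac2\Delta$. For $m,k\geq1$ and $n=m+k$, comparing coefficients gives
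\[d(P_{m,k})=\frac{m\,c_{m,k-1}+k\,c_{m-1,k}}4
=\frac{2mk(2k+1)+2mk(2m+1)}{4(2n+1)(2n+2)}\,c_{m,k}
=\frac{mk}{4n+2}\,c_{m,k}.\]
If $mk=0$, the lattice has one element and the formula is trivial.

As $m,k\to\infty$, the formula gives $d(P_{m,k})\sim\frac n4\binom{2n}{2k}$, and Stirling's formula gives $\binom{2n}{2k}\sim\sqrt{\pi mk/n}\,\binom nk^2$. The average distance is therefore asymptotic to $\frac14\sqrt{\pi mk(m+k)}$. \qed

\begin{example}
We have $S=ab\,(1+2x+2y+3x^2+10xy+3y^2+\cdots)$. The coefficient of $x^2y^2$ in $2S^2$ is
\[d(P_{2,2})=2\,(1\cdot10+2\cdot2+2\cdot2+10\cdot1)=56.\]
\end{example}

\section{Proofs of Theorem~\ref{thm:stair} and Corollary~\ref{cor:stair}}\label{sec:stair}

The set $Q_n\times Q_n$ consists of all walks of length $n$. Let $e_n$ be the sum of the absolute values of their heights. Appending a letter to a walk of height $h$ gives four walks, which contribute $|h-1|+2|h|+|h+1|$ to $e_{n+1}$. This equals $4|h|$ if $h\neq0$ and equals $2$ if $h=0$ (the observation behind the discrete Tanaka formula). There are $\sum_j\binom nj^2=\binom{2n}n$ walks of length $n$ and height $0$. Together with~\eqref{eq:dist}, this gives
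\[e_{n+1}=4e_n+2\binom{2n}n,\qquad d(Q_{n+1})=4d(Q_n)+e_{n+1},\qquad e_0=d(Q_0)=0.\]
Put $C(z)=\sum_n\binom{2n}nz^n=(1-4z)^{-1/2}$. Then
\[\sum_{n\geq0}d(Q_n)z^n=\frac1{1-4z}\sum_{n\geq0}e_nz^n=\frac{2z\,C(z)}{(1-4z)^2},\]
which is Theorem~\ref{thm:stair}. This series equals $zC''(z)/6$, so for $n\geq1$,
\[d(Q_n)=\frac{n(n+1)}6\binom{2n+2}{n+1}=\frac{2n(2n+1)}3\binom{2n-1}n.\]
The asymptotic estimate follows from $\binom{2n}n\sim4^n/\sqrt{\pi n}$. \qed

\section{Proof of Theorem~\ref{thm:rest}}\label{sec:rest}

Let $N=|J(P)|$, and let $N_c$ be the number of order ideals that omit the element $c\in P$. Counting the pairs of ideals that differ at $c$ gives the standard cut formula (compare~\cite{KGM})
\begin{equation}\label{eq:cells}
d(J(P))=2\sum_{c\in P}N_c(N-N_c).
\end{equation}
For $R_n$ we have $N=2n+4$. The numbers $N_c$ are $j$ and $N-j$ for $1\leq j\leq n$, together with $n+2$ twice. Hence
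\[d(R_n)=4(n+2)^2+4\sum_{j=1}^nj(2n+4-j)=\frac23(n+3)(4n^2+9n+8).\]

The posets of types $E_6$ and $E_7$ have $N=27$ and $N=56$. They are drawn below, increasing rightward and downward, with $N_c$ written in the position of $c$:
\[
\begin{smallmatrix}
1&2&3&6& & & & \\[2pt]
 & &5&9&12&17& & \\[2pt]
 & &10&15&18&22& & \\[2pt]
 & & & &21&24&25&26
\end{smallmatrix}
\qquad\qquad
\begin{smallmatrix}
1&2&3&4&7& & & & \\[2pt]
 & & &6&10&13&18&28& \\[2pt]
 & & &12&18&22&28&38& \\[2pt]
 & & & & &28&34&43& \\[2pt]
 & & & & & &38&46&49\\[2pt]
 & & & & & &44&50&52\\[2pt]
 & & & & & & & &53\\[2pt]
 & & & & & & & &54\\[2pt]
 & & & & & & & &55
\end{smallmatrix}
\]
Each entry counts the order ideals of the diagram that remains after deleting all positions weakly southeast of it. Formula~\eqref{eq:cells} now gives $2\cdot1792=3584$ and $2\cdot12024=24048$. \qed

\section{A bijection}\label{sec:bij}

Call a walk of height $0$ a \emph{bridge}. By comparing two explicit series, the authors of~\cite{DFNW} noticed an identity that reads $W=2xy\,G_0^4$ in our notation, and they asked for a direct proof. The series $W/2$ counts \emph{marked bridges}: triples $(p,q,c)$ in which $(p,q)$ is a bridge and $c$ is a cell of $q\setminus p$.

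\begin{proposition}\label{prop:bij}
There is an explicit bijection from marked bridges to ordered quadruples of bridges that divides the weight by $xy$.
\end{proposition}

\begin{proof}
We first make~\eqref{eq:cut} and~\eqref{eq:square} bijective. Cut a marked bridge at the column of $c$, and exchange the two paths in the second piece. This gives two walks $v,w$ of the same height $h\geq1$, together with the position $j\in[h]$ of $c$ among the cells of $q\setminus p$ in that column. Factor them uniquely as
\[v=f_1\cdots f_{h-1}\,v',\qquad w=f_h\cdots f_{2h-2}\,w',\]
where the $f_i$ are first passages and $v',w'$ have height $1$. Regroup the factors as
\[f_1\cdots f_{2j-2}\,v',\qquad f_{2j-1}\cdots f_{2h-2}\,w'.\]
These walks have heights $2j-1$ and $2(h-j)+1$, from which $j$ and $h$ can be recovered. By uniqueness of the factorizations, we obtain each ordered pair of walks of positive odd heights exactly once, and the total weight is preserved.

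It remains to encode one walk of positive odd height by two bridges, dividing its weight by $ab$. We adapt the classical bijective argument for $\sum_i\binom{2i}i\binom{2n-2i}{n-i}=4^n$; see~\cite{Sved}. Write ${\uparrow}=(D,U)$ and ${\downarrow}=(U,D)$. Both letters have weight $ab$. Cutting at the last visits to $0,1,\dots,2t$ factors a walk of height $2t+1$ uniquely as
\[B\uparrow M_0\uparrow M_1\uparrow\cdots\uparrow M_{2t},\]
where $B$ is a bridge and the $M_i$ are bridges with no prefix of negative height. Send this walk to $(B,B')$, where
\[B'=M_0\downarrow\cdots\downarrow M_t\uparrow\cdots\uparrow M_{2t}.\]
Every bridge whose lowest level is $-t$ has exactly one factorization of this form: the displayed letters $\downarrow$ are its first arrivals at $-1,\dots,-t$, and the displayed letters $\uparrow$ are its last departures from $-t,\dots,-1$. As $t$ ranges over the nonnegative integers, we therefore obtain each pair of bridges exactly once.
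\end{proof}

\section{Open problems}

Proposition~\ref{prop:bij} expresses $d(P_{m,k})$ bijectively as a convolution, but our passage to the product formula of Corollary~\ref{cor:rect} uses a derivative. It would be interesting to replace that step by a bijection as well. The question from~\cite{DFNW} of a single formula for all minuscule lattices is also not settled by our argument, which treats the families separately.

\end{document}
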